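\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of Azzam's theorem]{A short proof of Azzam's theorem on harmonic measure in NTA domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Azzam. If $\Omega\subseteq\bR^{d+1}$ is NTA and $E\subseteq\pd\Omega$ has a bi-Lipschitz embedding into an Ahlfors $d$-regular space, then a subset of $E$ of nearly full harmonic measure lies on the boundaries of two chord-arc domains, one contained in $\Omega$ and one containing it, and on this subset harmonic measure is $A_\infty$-equivalent to $\cH^d$. We take the subset to be a sublevel set of a Marcinkiewicz integral, and we obtain both domains from one construction. No dyadic cubes on the boundary are needed.
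\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Which parts of the boundary of a domain $\Omega\subseteq\bR^{d+1}$ carry no singular harmonic measure? For simply connected planar domains, Bishop and Jones \cite{BJ} proved that harmonic measure is absolutely continuous with respect to length on any part lying in a rectifiable curve. Wu \cite{Wu} showed that the analogous statement fails in $\bR^3$, so in general the domain must satisfy a geometric condition. We work with the following one.

\begin{definition}
A domain $\Omega$ is \emph{$C$-uniform} if any $x,y\in\overline\Omega$ are the endpoints of a path $\gamma$, otherwise contained in $\Omega$, that has length at most $C|x-y|$ and satisfies
\[
\dist(t,\{x,y\})\le C\dist(t,\pd\Omega)\quad\text{for all }t\in\gamma.
\]
We call $\gamma$ a \emph{good curve}. A $C$-uniform domain is \emph{$C$-NTA} if, for $\xi\in\pd\Omega$ and $0<r<\diam\pd\Omega$, each of the sets $B(\xi,r)\cap\Omega$ and $B(\xi,r)\setminus\Omega$ contains a ball of radius $r/C$ (an interior and an exterior \emph{corkscrew ball}).
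\end{definition}

This is the definition used in \cite{Az}; see \cite{AHMNT} for its equivalence with that of Jerison and Kenig \cite{JK}. By the Arzel\`a--Ascoli theorem, uniformity need only be checked for $x,y\in\Omega$. Interior corkscrew balls, with constant $4C$, can always be found along good curves.

\begin{definition}
A closed set $\Sigma$ is \emph{$A$-Ahlfors regular} if $r^d/A\le\cH^d(\Sigma\cap B(x,r))\le Ar^d$ for $x\in\Sigma$ and $0<r<\diam\Sigma$. An NTA domain with Ahlfors regular boundary is a \emph{chord-arc domain}.
\end{definition}

Write $\omega_D^z$ for the harmonic measure of a domain $D$ with pole $z$. David and Jerison proved that in a chord-arc domain it is an $A_\infty$ weight (see also Semmes \cite{Se}). We state their result in its scale-invariant form, with the $A_\infty$ condition written as a power estimate as in \cite{CF}.

\begin{theorem}[{\cite[Theorem 2]{DJ}}]\label{t:DJ}
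Let $D\subseteq\bR^{d+1}$ be $C$-NTA with $A$-Ahlfors regular boundary. There are $M,\theta>0$, depending only on $A,C,d$, such that if $\xi\in\pd D$, $0<r<\diam\pd D$ and $B(z,r/C)\subseteq D\cap B(\xi,r)$, then every Borel set $G\subseteq\pd D\cap B(\xi,r)$ satisfies
\[
M^{-1}\big(\cH^d(G)/r^d\big)^{1/\theta}\le\omega_D^z(G)\le M\big(\cH^d(G)/r^d\big)^{\theta}.
\]
\end{theorem}

Badger \cite{Ba} showed that $\cH^d|_{\pd\Omega}\ll\omega$ survives in NTA domains whose boundary has only locally finite measure. Azzam \cite{Az} made no assumption on the size of $\pd\Omega$, and imposed regularity only on a set containing the part of the boundary under study. Later, Akman, Azzam and Mourgoglou \cite{AAM} obtained qualitative absolute continuity for much more general domains, provided that this set splits space into two chord-arc domains.

\subsection{Main result}
We give a new proof of the main theorem of \cite{Az}.

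\begin{theorem}[{\cite[Theorem 1.8]{Az}}]\label{t:main}
Let $\Omega\subseteq\bR^{d+1}$ be $C$-NTA, $\xi_0\in\pd\Omega$, $0<r_0<\diam\pd\Omega$, $B(z_0,r_0/C)\subseteq\Omega$ and $\omega=\omega_\Omega^{z_0}$. Let $E\subseteq\pd\Omega\cap B(\xi_0,r_0)$ be a Borel set with $\omega(E)\ge\rho\,\omega(B(\xi_0,r_0))$, where $\rho>0$. Assume that $g$ is an $L$-bi-Lipschitz map of $E$ into a metric space $Z$, and that
\begin{equation}\label{e:Z}
r^d/A\le\cH^d_Z(B_Z(x,r))\le Ar^d\quad\text{for }x\in g(E),\ 0<r<r_0.
\end{equation}
For every $\tau>0$ there exist a compact set $E'\subseteq E$ and $C'$-NTA domains $\Omega^\pm$, with $C'=C'(C,d)$, such that:
\begin{enumerate}
\item $\omega(E\setminus E')\le\tau\omega(E)$;
\item $\Omega^-\subseteq\Omega\subseteq\Omega^+$;
\item $\Omega^-\subseteq B(\xi_0,C'r_0)$ and $\diam\pd\Omega^\pm\ge r_0/C'$;
\item $\pd\Omega^\pm\cap\pd\Omega=E'$;
\item $\pd\Omega^\pm$ are $A'$-Ahlfors regular;
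\item $\omega$ is $A_\infty$-equivalent to $\cH^d$ on $E'$: for each $\Lambda\ge1$ there are $M,\theta>0$ such that
\begin{equation}\label{e:Ainf}
M^{-1}\Big(\frac{\cH^d(G)}{r^d}\Big)^{1/\theta}\le\frac{\omega(G)}{\omega(B(\xi,r))}\le M\Big(\frac{\cH^d(G)}{r^d}\Big)^{\theta}
\end{equation}
for $\xi\in E'$, $0<r\le\Lambda r_0$ and Borel $G\subseteq E'\cap B(\xi,r)$; also $\omega|_{E'}\ll\cH^d|_{E'}\ll\omega|_{E'}$ and $\omega|_E\ll\cH^d|_E$;
\item $\cH^d(E)\ge\cH^d(E')\ge c_0r_0^d$.
\end{enumerate}
The constants $A'$ and $c_0>0$ depend only on $A,C,d,L,\rho,\tau$, and $M,\theta$ only on these and $\Lambda$.
\end{theorem}

\begin{remark}
In \cite{Az}, $A_\infty$-equivalence means that each of the ratios $\omega(G)/\omega(B(\xi,r))$ and $\cH^d(G)/r^d$ is small when the other is, and no upper bound on $r$ is written down. For $r\le\Lambda r_0$ this follows from \eqref{e:Ainf}. For larger $r$, the second ratio is at most a constant times $\Lambda^{-d}$, so one of the two implications holds for all $r>0$. The other needs a bound on $r$, as one sees by taking $G=E'$ and $r\to\infty$.
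\end{remark}

The overall plan is Azzam's: discard the points at which $E$ is porous at too many scales, build $\Omega^\pm$ around the rest, and finish with Theorem \ref{t:DJ} and the maximum principle. In \cite{Az} the first two steps use dyadic cubes on $\pd\Omega$ and on $Z$, a small-boundary estimate for these cubes, a Carleson estimate for porous cubes, and two counting lemmas. The domains $\Omega^\pm$ come from different Whitney decompositions and are treated separately, and the NTA property of $\Omega^-$ is referred to the literature. The appendix of \cite{AM} shortens the Carleson estimate, still using cubes. We know of no other proof of the full theorem.

Our proof differs in two ways.
\begin{itemize}
\item The set $E'$ is a sublevel set of one integral, which is estimated in a line by Fubini's theorem. The space $Z$ enters only through an elementary fact about overlapping balls. This replaces all of the dyadic machinery.
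\item Both domains are defined by one rule from the Whitney cubes of $\bR^{d+1}\setminus E'$. One argument proves that both are NTA, and one application of the Vitali lemma proves that both have regular boundary.
\end{itemize}
The integral is a variant of the classical one of Marcinkiewicz \cite[Chapter I]{St}. Enlarging a sawtooth region by connecting curves and dilating its Whitney cubes are standard devices \cite{JK,HM}, and our $\Omega^+$ is close to the outer domain of \cite{Az}. The only results on harmonic measure that we quote are Theorems \ref{t:DJ} and \ref{t:JK}, which \cite{Az} also assumes.

\subsection{Outline}
Section \ref{s:prelim} recalls how conclusion (6) follows from the existence of $\Omega^\pm$. We choose $E'$ in Section \ref{s:porosity} and construct $\Omega^\pm$ in Section \ref{s:domains}; these two sections are independent of each other. Section \ref{s:proof} combines them.

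\section{Notation and harmonic measure}\label{s:prelim}

We write $a\lec b$ if $a$ is at most a constant times $b$, and $a\sim b$ if $a\lec b\lec a$. Balls are open, and cubes are closed, with side length $\ell(Q)$. The cube $\lambda Q$ is concentric with $Q$ and has side $\lambda\ell(Q)$. We put
\[
\delta_X(x)=\dist(x,X),\qquad\delta(x)=\dist(x,\pd\Omega).
\]
From now on the hypotheses of Theorem \ref{t:main} are in force. We may assume $\tau\le1/2$ and $C,L\ge1$. After rescaling $\bR^{d+1}$ and $Z$ we may also assume $r_0=1$, and we set $B_0=B(\xi_0,1)$.

\begin{theorem}[{\cite[Lemmas 4.9 and 4.11]{JK}}]\label{t:JK}
Let $\xi\in\pd\Omega$. With constants depending on $C$, $d$ and, in (a), on $\Lambda$:
\begin{enumerate}[(a)]
\item $0<\omega(B(\xi,2r))\lec\omega(B(\xi,r))$ for $0<r\le\Lambda$;
\item if $r<\diam\pd\Omega$, $z_0\notin B(\xi,2r)$ and $B(z,r/C)\subseteq\Omega\cap B(\xi,r)$, then $\omega(G)/\omega(B(\xi,r))\sim\omega_\Omega^z(G)$ for all Borel $G\subseteq\pd\Omega\cap B(\xi,r)$.
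\end{enumerate}
\end{theorem}

The doubling property (a) is usually stated for $z_0\notin B(\xi,4r)$. If $z_0\in B(\xi,4r)$, then $\delta(z_0)\ge1/C\gec r$, so $\omega(B(\xi,r))\gec1$ by \cite[Lemma 4.2]{JK} and Harnack's inequality. For unbounded domains see also \cite{KT}.

The next lemma is the comparison argument of \cite{DJ} and \cite{Az}.

\begin{lemma}\label{l:compare}
Let $\Omega^-\subseteq\Omega\subseteq\Omega^+$, where $\Omega^\pm$ are $C'$-NTA domains whose boundaries are $A'$-Ahlfors regular, have diameter at least $1/C'$, and contain a set $E'\subseteq\pd\Omega\cap B_0$. Then \eqref{e:Ainf} holds, with $M,\theta$ depending only on $A',C,C',d,\Lambda$.
\end{lemma}

\begin{proof}
We may assume $C'\ge C$, so that $\Omega$ is also $C'$-NTA. Let $r_1=1/(2C')$. If $r\le r_1$, choose $B(z,r/C')\subseteq\Omega^-\cap B(\xi,r)$. This is a corkscrew ball for all three domains, and $z_0\notin B(\xi,2r)$. The maximum principle gives
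\[
\omega^z_{\Omega^-}(G)\le\omega^z_\Omega(G)\le\omega^z_{\Omega^+}(G).
\]
Apply Theorem \ref{t:JK}(b) to the middle term and Theorem \ref{t:DJ} to the other two.

If $r_1<r\le\Lambda$, cover $E'$ by boundedly many balls $B_i$ of radius $r_1$ centered on $E'$. By doubling, $\omega(B_i)\sim\omega(B(\xi,r))$. Sum the upper bounds for the sets $G\cap B_i$, and use the lower bound for the one of largest $\cH^d$-measure.
\end{proof}

\section{A Marcinkiewicz integral and a packing condition}\label{s:porosity}

In this section implicit constants depend only on $A,C,d,L$. The following lemma is our only use of $Z$.

\begin{lemma}\label{l:overlap}
Let $B$ be a ball of radius $r$, and let $x_j\in E\cap B$ and $0<r_j\le\min\{r,2\}$. If no point $x_i$ lies in more than $m$ of the balls $B(x_j,r_j)$, then $\sum_jr_j^d\lec mr^d$.
\end{lemma}

\begin{proof}
We may assume that the family is finite and, since $E\subseteq B_0$, that $r\le2$. Cutting $B$ into boundedly many pieces, we may also assume $|x_i-x_j|\le r/(8L)$ for all $i,j$. Then the balls $U_j=B_Z(g(x_j),r_j/(8L))$ lie in $B_Z(g(x_1),r/4)$.

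Suppose that the balls $U_j$, $j\in J$, have a common point, and let $U_i$ be one of least radius among them. Then $|x_i-x_j|\le(r_i+r_j)/8<r_j$ for all $j\in J$, so $\#J\le m$. By \eqref{e:Z},
\[
\sum_jr_j^d\lec\sum_j\cH^d_Z(U_j)\le m\,\cH_Z^d\big(B_Z(g(x_1),r/4)\big)\lec mr^d.\qedhere
\]
\end{proof}

Taking $m=1$ and $r_j=s$, we see that for small $s$ a maximal $s$-separated subset of $E\cap B$ has $\lec(r/s)^d$ points. Hence
\begin{equation}\label{e:Eupper}
\cH^d(E\cap B)\lec r^d\quad\text{for every ball $B$ of radius $r$}.
\end{equation}

We now find a large subset of $E$ whose holes in $\pd\Omega$ obey the same packing bound as disjoint balls centered on $E$.

\begin{lemma}\label{l:packing}
There is a compact set $F\subseteq E$ with $\omega(E\setminus F)\le\tau\omega(E)$ and the following property. Let $\xi\in F$ and $r>0$. If $y_j\in\pd\Omega\cap B(\xi,r)$, $r_j=\delta_F(y_j)\in(0,2]$, and the balls $B(y_j,r_j/10)$ are disjoint, then
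\[
\sum_jr_j^d\lec\frac{r^d}{\rho\tau}.
\]
\end{lemma}

\begin{proof}
Choose a compact set $K\subseteq E$ with $\omega(E\setminus K)\le\frac\tau2\omega(E)$. Let $Y=\{y\in\pd\Omega:0<\delta_K(y)<3\}$, a subset of $B(\xi_0,4)$, and define
\[
h(x)=\int_{\{y\in Y:\ |x-y|<120\,\delta_K(y)\}}\frac{d\omega(y)}{\omega(B(y,\delta_K(y)))}.
\]
By Fubini's theorem and doubling,
\[
\int h\,d\omega=\int_Y\frac{\omega(B(y,120\,\delta_K(y)))}{\omega(B(y,\delta_K(y)))}\,d\omega(y)\le C_1\omega(B_0)\le\frac{C_1}\rho\,\omega(E),
\]
where $C_1=C_1(C,d)$. Set
\[
N=\frac{2C_1}{\rho\tau},\qquad F=\{x\in K:h(x)\le N\}.
\]
Fatou's lemma shows that $h$ is lower semicontinuous, so $F$ is compact. Chebyshev's inequality gives $\omega(K\setminus F)\le\frac\tau2\omega(E)$.

Now let $y_j,r_j$ be as in the statement, and note that $r_j<r$. We split the indices into two classes.

For those $j$ with $\delta_K(y_j)<r_j/20$, pick $x_j\in K\cap B(y_j,r_j/20)$. The balls $B(x_j,r_j/20)$ are disjoint and centered in $E\cap B(\xi,2r)$. By Lemma \ref{l:overlap} these indices contribute $\lec r^d$.

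For those $j$ with $\delta_K(y_j)\ge r_j/20$, pick $x_j\in F$ with $|x_j-y_j|=r_j$; again $x_j\in B(\xi,2r)$. Suppose $x\in B(x_j,r_j)$. Every $y\in\pd\Omega\cap B(y_j,r_j/40)$ satisfies $r_j/40<\delta_K(y)<41r_j/40$, and therefore
\[
y\in Y,\qquad|x-y|<3r_j<120\,\delta_K(y),\qquad B(y,\delta_K(y))\subseteq B(y_j,2r_j).
\]
So the ball $B(y_j,r_j/40)$ contributes at least
\[
\omega(B(y_j,r_j/40))\big/\omega(B(y_j,2r_j))\gec1
\]
to the integral $h(x)$. These balls are disjoint and $h\le N$ on $F$, so each point of $F$ lies in $\lec N$ of the balls $B(x_j,r_j)$. By Lemma \ref{l:overlap} these indices contribute $\lec Nr^d$.
\end{proof}

\section{The domains $\Omega^\pm$}\label{s:domains}

In this section $F$ is any nonempty compact subset of $\pd\Omega\cap B_0$, and implicit constants depend only on $C$ and $d$.

Put $\ve=1/(100C^2)$. Let $\cW$ be the family of maximal dyadic cubes $Q$ with $\diam Q\le\ve\dist(Q,F)$, and write $Q^*=\frac98Q$. These Whitney cubes cover $\bR^{d+1}\setminus F$ and have disjoint interiors. We need three of their usual properties.

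\begin{enumerate}
\item[(W1)] By maximality, $\diam Q\le\ve\delta_F\le3\diam Q$ on $Q$. Hence on $Q^*$ we have $\delta_F\sim\ell(Q)$ and $\diam Q^*\le2\ve\delta_F$.
\item[(W2)] If $Q,R\in\cW$ intersect, then $\ell(R)/\ell(Q)\in\{\frac12,1,2\}$ by (W1). So the cubes meeting $Q$ cover $2Q$. Consequently, if $Q\cap R=\emptyset$, then $Q^*$ and $R^*$ are at distance at least $\frac38\max\{\ell(Q),\ell(R)\}$ in the maximum norm.
\item[(W3)] By (W1) and a volume count, a set $V$ with $\diam V\lec\dist(V,F)$ meets only boundedly many of the cubes $Q^*$.
\end{enumerate}

Define
\[
S^+=\Omega,\qquad S^-=\big\{x\in\Omega:\delta_F(x)\le\min\{20C\delta(x),1\}\big\}.
\]
Let $\cC^\pm$ consist of the cubes of $\cW$ that meet a good curve of $\Omega$ with both endpoints in $S^\pm$; constant curves are allowed. Our domains are
\[
\Omega^\pm=\Big(\bigcup_{Q\in\cC^\pm}Q^*\Big)^\circ.
\]
Clearly $S^\pm\subseteq\Omega^\pm$ and $\Omega^-\subseteq\Omega^+$, and
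\begin{equation}\label{e:deep}
\delta_{\pd\Omega^\pm}(t)\ge\ell(Q)/16\gec\delta_F(t)\quad\text{for }t\in Q\in\cC^\pm.
\end{equation}
By (W3), each point of $\overline{\Omega^\pm}\setminus F$ lies in $Q^*$ for some $Q\in\cC^\pm$.

\begin{lemma}\label{l:position}
The sets $\Omega^\pm$ have the following properties.
\begin{enumerate}[(i)]
\item $\Omega^-\subseteq\Omega\cap B(\xi_0,7C)$, $\Omega\subseteq\Omega^+$, and $\pd\Omega^\pm\cap\pd\Omega=F$.
\item $\dist(x,\Omega)\le2\ve\delta_F(x)$ for $x\in\overline{\Omega^+}$.
\item If $x\in\pd\Omega^\pm$ and $\delta_F(x)\le1$, then $\delta(x)\le\delta_F(x)/20$.
\item Each cube of $\cC^\pm$ is joined to a cube meeting $S^\pm$ by a chain of boundedly many cubes of $\cC^\pm$ in which consecutive cubes intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
The family $\cC^+$ consists of the cubes of $\cW$ that meet $\Omega$. This gives (iv) for $\cC^+$, and with (W1) it gives (ii). With (W3) it gives $\overline\Omega\setminus F\subseteq\Omega^+$.

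Let $Q\in\cC^-$, so that $Q$ contains a point $t$ of a good curve $\gamma$ with endpoints $p,q\in S^-$. Say $|t-p|\le C\delta(t)$. Then
\[
\delta_F(t)\le20C\delta(p)+|t-p|\le20C\delta(t)+21C|t-p|\le41C^2\delta(t).
\]
Hence $\diam Q^*\le2\ve\delta_F(t)<\delta(t)$, and $Q^*\subseteq\Omega$. Thus $\overline{\Omega^-}\subseteq\Omega\cup F$. Since $p,q\in B(\xi_0,2)$, we also have $\gamma\subseteq B(\xi_0,6C)$ and $Q^*\subseteq B(\xi_0,7C)$.

If $\xi\in F$ and $r\le1$, the center of an interior corkscrew ball of $\Omega$ in $B(\xi,r)$ belongs to $S^-$. So $F\subseteq\overline{\Omega^\pm}$, while no $Q^*$ meets $F$. This completes (i).

In (iii) we may assume $x\notin F$. If $x\in\pd\Omega^+$, then $x\notin\Omega$ and we use (ii). If $x\in\pd\Omega^-$, then $x\in\Omega\setminus S^-$ and we use the definition of $S^-$.

It remains to prove (iv) for $Q\in\cC^-$. Keep $\gamma,p,q$ as above. Each $u\in\gamma\setminus S^-$ satisfies either $\delta_F(u)>1$ or $\dist(u,\{p,q\})\le C\delta(u)<\delta_F(u)/20$. Therefore $\gamma\setminus S^-$ is covered by the three sets
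\[
B(\xi_0,7C)\cap\{\delta_F>1\},\qquad B(p,\delta_F(p)/2),\qquad B(q,\delta_F(q)/2),
\]
and by (W3) it meets only boundedly many cubes. Since $\gamma$ is connected, there is a chain of cubes meeting $\gamma$ from $Q$ to a cube meeting $S^-$. In a shortest such chain, every cube but the last meets $\gamma\setminus S^-$.
\end{proof}

\begin{lemma}\label{l:NTA}
The sets $\Omega^\pm$ are $C'$-NTA domains with $\diam\pd\Omega^\pm\ge1/C'$, where $C'=C'(C,d)$. Moreover, $\cH^d(\pd\Omega^\pm\cap B(x,r))\gec r^d$ for $x\in\pd\Omega^\pm$ and $0<r<\diam\pd\Omega^\pm$.
\end{lemma}

\begin{proof}
Fix a sign and write $D,S,\cC$ for $\Omega^\pm,S^\pm,\cC^\pm$.

\smallskip\noindent\textbf{Uniformity.}
By convexity, if $Q\in\cC$ and $Q^*$ contains a point $x$ and a ball of radius $\gec|x-w|$ centered at $w$, then
\begin{equation}\label{e:convex}
|t-x|\lec\delta_{\pd D}(t)\quad\text{for }t\in[x,w].
\end{equation}
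Let $x,y\in D$ be distinct, with $x\in Q^*$, $y\in R^*$ and $Q,R\in\cC$.

Suppose first that $Q\cap R\neq\emptyset$. Then $Q^*\cap R^*$ is a box all of whose sides are $\sim\ell(Q)\gec|x-y|$. Looking at one coordinate at a time, we see that it contains the point of $R^*$ nearest to $x$, which is within $|x-y|$ of $x$. So it contains a ball of radius $\sim|x-y|$ whose center $w$ satisfies $|w-x|\lec|x-y|$. By \eqref{e:convex}, $[x,w]\cup[w,y]$ is a good curve for $D$.

Suppose now that $Q\cap R=\emptyset$, so that $\ell(Q)+\ell(R)\lec|x-y|$ by (W2). Go straight from $x$ to the center of $Q$. Then follow the chain of Lemma \ref{l:position}(iv), using one segment in each cube, to a point $x'\in S$. All cubes of the chain have side $\sim\ell(Q)$. Hence this path has length $\lec\ell(Q)\sim\delta_F(x')$, and by \eqref{e:convex} and \eqref{e:deep} its points satisfy $|t-x|\lec\delta_{\pd D}(t)$. Join $y$ to a point $y'\in S$ in the same way, and join $x'$ to $y'$ by a good curve $\gamma$ of $\Omega$. The total length is $\lec|x-y|$.

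If $t\in\gamma$, then $t$ lies in a cube of $\cC$ and, say, $|t-x'|\le C\delta(t)\le C\delta_F(t)$. By \eqref{e:deep},
\[
|t-x|\lec|t-x'|+\delta_F(x')\le2|t-x'|+\delta_F(t)\lec\delta_F(t)\lec\delta_{\pd D}(t).
\]
So $D$ is a uniform domain, and in particular it has interior corkscrew balls.

\smallskip\noindent\textbf{Exterior corkscrews.}
Let $\xi\in F$ and $0<s<\diam\pd\Omega$, and choose $B(w,s/C)\subseteq B(\xi,s)\setminus\Omega$. Points $u\in B(w,s/(2C))$ satisfy $\dist(u,\Omega)\ge s/(2C)>2\ve\delta_F(u)$. By Lemma \ref{l:position}(ii),
\begin{equation}\label{e:ext}
B(w,s/(2C))\subseteq B(\xi,s)\setminus D.
\end{equation}
Note also that $\diam\pd D\lec\diam\pd\Omega$. For $\Omega^-$ this follows from Lemma \ref{l:position}(i). For $\Omega^+$, part (ii) gives $\delta(x)\le2\ve(\delta(x)+\diam\pd\Omega)$ when $x\in\pd\Omega^+$.

Now let $x\in\pd D$ and $0<r<\diam\pd D$. If $r>2\delta_F(x)$, apply \eqref{e:ext} with $\xi\in F$ nearest to $x$ and $s=\frac12\min\{r,\diam\pd\Omega\}\sim r$.

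If $r\le2\delta_F(x)$, then $x\in Q^*$ for some $Q\in\cC$, and $r\lec\ell(Q)$. The dyadic cubes of side $\ell(Q)/32$ containing $x$ form a neighborhood of $x$. As $x\notin D$, one of them, $P$, is contained in no $R^*$ with $R\in\cC$. By (W2), each such $R^*$ is either a union of dyadic cubes of side $\ell(Q)/32$ or disjoint from $P$. So the interior of $P$ misses $D$, and $P\cap B(x,r)$ contains an exterior ball of radius $\gec r$.

\smallskip\noindent\textbf{Lower bounds.}
Suppose a ball $B$ contains two balls of radius $s$, one inside $D$ and one outside. Every segment joining them meets $\pd D$, so the projection of $\pd D\cap B$ along the line through their centers contains a $d$-dimensional disc of radius $s$. Applied to the corkscrew balls of $D$, this gives the lower bound for $\cH^d$.

Finally take $B=B(\xi,1)$ with $\xi\in F$. It contains a ball of radius $\gec1$ outside $D$, by \eqref{e:ext}. It contains one inside $D$, by \eqref{e:deep} applied to the center of an interior corkscrew ball of $\Omega$, which lies in $S^-$. Hence $\diam\pd D\gec1$.
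\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

Let $E'=F$ be the set from Lemma \ref{l:packing}, and let $\Omega^\pm$ be the corresponding domains from Section \ref{s:domains}. Conclusions (1)--(4), the NTA property and the lower bound in (5) are contained in Lemmas \ref{l:packing}, \ref{l:position} and \ref{l:NTA}. The upper bound in (5) is the next lemma, in which constants depend only on $A,C,d,L$.

\begin{lemma}\label{l:upper}
If $D=\Omega^\pm$, then $\cH^d(\pd D\cap B(x,r))\lec r^d/(\rho\tau)$ for all $x\in\pd D$ and $r>0$.
\end{lemma}

\begin{proof}
The set $\pd D\setminus F$ is covered by the boundaries of the cubes $Q^*$. So by (W3), for any point $y$,
\begin{equation}\label{e:local}
\cH^d(\pd D\cap B(y,s))\lec s^d\quad\text{if }0<s\le\delta_F(y)/2.
\end{equation}
This settles the case $r\le\delta_F(x)/2$. Otherwise $B(x,r)\subseteq B(\xi,3r)$ for some $\xi\in F$, so it suffices to estimate $\pd D\cap B(\xi,r)$ for $\xi\in F$ and $r>0$. We divide this set according to the size of $\delta_F$.

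The part in $F$ has measure $\lec r^d$ by \eqref{e:Eupper}.

For $k\ge0$, the set $\{2^k<\delta_F\le2^{k+1}\}$ has diameter $\lec2^k$, so it meets boundedly many cubes $Q^*$, each of side $\sim2^k$. Summing over $2^k<r$ shows that the part where $\delta_F>1$ has measure $\lec r^d$.

Finally, let $u\in\pd D\cap B(\xi,r)$ with $0<\delta_F(u)\le1$, and let $y\in\pd\Omega$ be nearest to $u$. Lemma \ref{l:position}(iii) gives $|u-y|\le\delta_F(u)/20$, whence
\[
y\in B(\xi,2r),\qquad0<\delta_F(y)\le2,\qquad u\in B(y,\delta_F(y)/10).
\]
By the Vitali covering lemma, there are disjoint balls $B(y_j,r_j/10)$ of this form, with $r_j=\delta_F(y_j)$, such that the balls $B(y_j,r_j/2)$ cover all such $u$. By \eqref{e:local} and Lemma \ref{l:packing}, this part has measure $\lec\sum_jr_j^d\lec r^d/(\rho\tau)$.
\end{proof}

Lemma \ref{l:compare} now gives \eqref{e:Ainf}. Take $\xi\in E'$ and $r=2$, so that $E'\subseteq B(\xi,r)$. Then \eqref{e:Ainf} shows that $\omega$ and $\cH^d$ have the same null sets in $E'$. If $G\subseteq E$ is Borel and $\cH^d(G)=0$, it follows that $\omega(G)\le\omega(E\setminus E')\le\tau\omega(E)$. Since $\tau$ is arbitrary, $\omega(G)=0$. This proves (6).

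Lastly, by doubling,
\[
\omega(E')\ge\tfrac12\rho\,\omega(B_0)\gec\rho\,\omega(B(\xi,2)),
\]
and the upper bound in \eqref{e:Ainf} with $G=E'$ gives (7). \qed

\end{document}
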